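\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\n}{\nabla}
\renewcommand{\H}{H^1(\RN)}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\q}{\mathbf{q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Infinitely many positive solutions of the Schr\"odinger equation with a general nonlinear term and no symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $-\Delta u+V(x)u=g(u)$ has infinitely many positive solutions in $\H$, $N\ge3$, for every nonlinearity of Berestycki--Lions type and for a class of nonnegative potentials that decay slowly at infinity. No symmetry or smallness is required of $V$, and no uniqueness or nondegeneracy is required of the limit problem.
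\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation}\label{eq:V}
\left\{\begin{array}{ll}
-\Delta u+V(x)u=g(u) & \hbox{in }\RN,\quad N\ge3,\\
u>0,\quad u\in\H,
\end{array}\right.
\end{equation}
whose action is
\[
I(u)=\frac12\irn|\n u|^2+V(x)u^2-\irn G(u),\qquad G(s)=\int_0^sg.
\]
For $V=0$, Berestycki \& Lions \cite{BL} solved it under the following almost necessary conditions, where $2^*=2N/(N-2)$:
\begin{itemize}
\item[({\bf g1})] $g\in C(\R,\R)$ is odd;
\item[({\bf g2})] $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s=-m<0$;
\item[({\bf g3})] $\limsup_{s\to+\infty}g(s)/s^{2^*-1}\le0$;
\item[({\bf g4})] $G(\zeta)>0$ for some $\zeta>0$.
\end{itemize}
When the potential lies below its limit at infinity, compactness can be recovered by comparison with the limit problem; see \cite{JT,TC}. This fails for potentials lying above their limit. In that case Azzollini \& Pomponio \cite[Theorem 1.1]{AP} found one radial solution of \eqref{eq:V}, assuming ({\bf g1-4}) and
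\begin{itemize}
\item[({\bf V1})] $V\in C^1(\RN)$, $V\ge0$, $V\not\equiv0$;
\item[({\bf V2})] $\|(x\cdot\n V)^+\|_{N/2}<2S$, with $S$ the best Sobolev constant;
\item[({\bf V3})] $V(x)\to0$ as $|x|\to\infty$;
\item[({\bf V4})] $V$ is radial.
\end{itemize}
Hirata \cite{Hi} treated general nonlinearities in the presence of a finite symmetry group.

Without symmetry, the known results rely on fine properties of the limit equation $-\Delta w=g(w)$. The existence theorems of Bahri \& Li \cite{BLi} and Bahri \& Lions \cite{BaL} use the uniqueness of its positive solution. Uniqueness or nondegeneracy also underlies the constructions of infinitely many positive solutions, from the radial one of Wei \& Yan \cite{WY} to the nonsymmetric ones in \cite{AW,CPS,DWY,MP}. The work closest to ours is that of Zhang \cite{Z}, who obtains infinitely many positive solutions for $g(s)=-s+s^{q-1}$ and $V=a|x|^{-\beta}+O(|x|^{-\beta-\theta})$, with $a,\beta,\theta>0$ and $\beta+\theta\ge1$. There it is essential that every bump escaping to infinity carries the same energy. No such information is available under ({\bf g1-4}).

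Our aim is to remove the symmetry ({\bf V4}) and the smallness in ({\bf V2}), and to obtain infinitely many solutions instead of one, for the whole class ({\bf g1-4}). Besides ({\bf V1}), we only impose conditions at infinity:
\begin{itemize}
\item[({\bf V2})$'$] $(x\cdot\n V)^+\in L^{N/2}(\RN)$;
\item[({\bf V3})$'$] $V(x)=o(|x|^{-1}\log|x|)$ as $|x|\to\infty$;
\item[({\bf V4})$'$] there are sequences $\ell_n\to\infty$, $R_n\ge2\ell_n$ and $\eps_n\to0$ such that, for every $n$ and every unit vector $e$,
\[
\partial_eV\le0\ \hbox{ in }B_{\ell_n}(R_ne),\qquad
\int_{B_1(R_ne)}\partial_eV\le-\exp(-\eps_n\ell_n).
\]
\end{itemize}
The last condition asks that $V$ decrease, by an amount which is not exponentially small, across some sequence of shells. The shells may be arbitrarily sparse.

Let $b_0>0$ be the ground state level of the limit equation, after the usual truncation of $g$ recalled in Section \ref{se:def}. Our main result is the following.

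\begin{theorem}\label{main}
Assume ({\bf g1-4}), ({\bf V1}) and ({\bf V2-4})$'$. Then \eqref{eq:V} has a sequence of solutions $(u_j)_j$ with $|I(u_j)|\to\infty$. If ({\bf V2}) holds, they can be chosen so that $I(u_j)-2^jb_0\to0$.
\end{theorem}

We know of no earlier multiplicity result for positive solutions of \eqref{eq:V} with such potentials under ({\bf g1-4}) alone, even for radial $V$. For nonsymmetric potentials of this class, the existence of one solution also appears to be new. Here are two explicit cases.

\begin{corollary}\label{co}
Assume ({\bf g1-4}), ({\bf V1}), ({\bf V3}) and one of the following:
\begin{itemize}
\item[(a)] $\n V=\n U+o(|x|^{-\beta-1})$ at infinity, where $U\in C^1(\RN\setminus\{0\})$ is any positive function homogeneous of degree $-\beta\le-1$;
\item[(b)] $V(x)=V_0(|x|)$ outside some ball, where $V_0$ is nonincreasing, $V_0(r)=o(r^{-1}\log r)$, and $\limsup_{r\to\infty}\exp(\eta r)V_0(r)=\infty$ for all $\eta>0$.
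\end{itemize}
Then \eqref{eq:V} has infinitely many solutions.
\end{corollary}

\begin{remark}
Case (a) contains $V=\kappa(1+|Ax|^2)^{-\beta/2}$ for every $\kappa>0$, $\beta\ge1$ and invertible matrix $A$. For $\beta\le N$ these are potentials for which, by the nonexistence theorem of \cite{AP}, the infimum of $I$ on the Pohozaev manifold is not a critical level.
\end{remark}

\begin{remark}
Conditions ({\bf V3})$'$ and ({\bf V4})$'$ are not implied by ({\bf V1-4}), so Theorem \ref{main} does not cover every radial potential of \cite{AP}. Nor does it cover every potential allowed in \cite{Z} for powers. One would like to have the theorem with ({\bf V3}) in place of ({\bf V3})$'$, and we have not proved this. The rate of decay is used only in Lemma \ref{le:Q}.
\end{remark}

The proof has two parts. In Section \ref{se:def} we look for a deformation that decreases two functionals at once: the action $I$, and a functional $J\le I$ which is lower when $u$ has a bump far away or a large norm. The only obstructions are critical points of convex combinations of $I$ and $J$, as in Smale's theory of Pareto optima \cite{Sm}. Where $I$ and $J$ are close, no bump can escape, whatever the critical levels of the limit problem are. We then show that these critical points solve \eqref{eq:V}. For this we use a penalization that vanishes for small $u$, in the spirit of \cite{DF}, and a local Pohozaev identity, in the spirit of \cite{CDS}.

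In Section \ref{se:mul} we show that no such deformation exists near the level $2^jb_0$. Bumps placed on a circle go back to \cite{WY}. Their intersection with configurations built on binary trees is used in \cite{Z}, where the idea is credited to Karasev and Volovikov. We give a version of this argument that needs no Lyapunov--Schmidt reduction.

\begin{center}{\bf NOTATION}\end{center}
\begin{itemize}
\item $\|\cdot\|_q$ and $\|\cdot\|$ are the norms of $L^q(\RN)$ and $\H$, and $p=N/(N-2)$.
\item $B_r(x)$ is an open ball, $B_r=B_r(0)$ and $A^c=\RN\setminus A$.
\item We write $x=(x',x'')\in\R^2\times\R^{N-2}$.
\item $I_0$ is the action with $V=0$.
\item $c,C$ are positive constants that may change from line to line. Dependence on $N$ is not indicated.
\end{itemize}

\section{The deformation result}\label{se:def}

From now on we assume ({\bf g1-4}), ({\bf V1}) and ({\bf V2-4})$'$.

By the mean value theorem we can choose $\zeta$ in ({\bf g4}) with $g(\zeta)>0$. If $g$ has a first zero $s_0>\zeta$, we redefine $g=0$ on $[s_0,\infty)$. In any case we redefine $g(s)=-ms$ for $s\le0$. Then, for some $m_1>0$ and every $\eps>0$,
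\begin{equation}\label{eq:g}
g(s)\ge-m_1s\quad(s\ge0),\qquad |g(s)|\le C_\eps|s|+\eps|s|^{2^*-1}\quad(s\in\R),
\end{equation}
and $I\in C^1(\H)$. Let $\mathcal S$ be the set of nontrivial critical points of $I$. Testing with $u^-$ and $(u-s_0)^+$ and using the strong maximum principle, we see that each $u\in\mathcal S$ solves the original problem \eqref{eq:V}, with the same action.

By \cite{BL}, the equation $-\Delta w=g(w)$ has a positive, radially decreasing solution $w\in C^2(\RN)$ such that $w$ and $\n w$ decay exponentially and a dilation of $w$ minimizes $\|\n u\|_2^2$ on $\{u\ge0:\irn G(u)=1\}$. Put $T=\|\n w\|_2^2$. The Pohozaev identity gives $\irn G(w)=T/2^*$, so $b_0:=I_0(w)=T/N$. By scaling, and since $G(u)\le G(u^+)$,
\begin{equation}\label{eq:sharp}
\irn G(u)\le\frac{T}{2^*}\left(\frac{\|\n u\|_2^2}{T}\right)^{p}\qquad\hbox{for all }u\in\H.
\end{equation}

Fix $\sigma>0$ such that $g(s)\le-\frac m2s$ on $[0,\sigma]$. Set $f=0$ on $(-\infty,0]$,
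\[
f(s)=\Big(g(s)+\frac m2s\Big)^++(s-\sigma)^+\quad\hbox{for }s\ge0,
\qquad F(s)=\int_0^sf.
\]
Then $f\ge0$, $f=0$ on $(-\infty,\sigma]$, $f(s)=o(s^{2^*-1})$ at $+\infty$, and for all $s$
\begin{equation}\label{eq:f}
g(s)s\le f(s)s-\frac m2s^2,\qquad G(s)\le F(s)-\frac m4s^2,\qquad F(s)\le C|s|^{2^*}.
\end{equation}
In particular
\begin{equation}\label{eq:coer}
\frac12\|\n u\|_2^2+\frac m4\|u\|_2^2\le I(u)+\irn F(u)\le I(u)+C\|\n u\|_2^{2^*}.
\end{equation}

We shall use some standard facts about solutions $u\in\H$ of
$-\Delta u+Vu=g(u)+a(x)f(u)$ with $0\le a\le3$; they also hold when $V=0$. Such a solution is nonnegative, and $|\Delta u|\le(C_\eps+\eps u^{2^*-2})u$ for every $\eps>0$. Hence the Brezis--Kato iteration \cite{BK} and $L^q$ estimates show that $u\in W^{2,q}_{loc}$ for all $q<\infty$, and that
\begin{equation}\label{eq:reg}
\|u\|_\infty+\|\n u\|_\infty\le C,\qquad|\Delta u|\le Cu,
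\end{equation}
where $C$ is uniform on bounded subsets of $\H$. Moreover $-\Delta u+(m_1+\|V\|_\infty)u\ge0$, so the weak Harnack inequality \cite[Theorem 8.18]{GT} gives
\begin{equation}\label{eq:wh}
\int_{B_r}u\le C_r\inf_{B_r}u,\qquad\hbox{with $C_r$ independent of $u$ and $a$.}
\end{equation}

\begin{lemma}\label{le:lim}
There is $\delta_1\in(0,1)$, depending only on $g$, such that $\irn F(v)>\delta_1$ whenever $v\in\H\setminus\{0\}$ solves $-\Delta v=g(v)+af(v)$ for a constant $a\in[0,3]$.
\end{lemma}

\begin{proof}
By the Pohozaev identity \cite{BL} and \eqref{eq:f},
\[
\frac1{2^*}\|\n v\|_2^2=\irn G(v)+aF(v)\le4\irn F(v)\le C\|\n v\|_2^{2^*}.
\]
This bounds $\|\n v\|_2$ from below, and then $\irn F(v)$.
\end{proof}

Fix a nondecreasing $H\in C^1(\R)$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. For $n\ge1$ and $M\ge1$ put $H_n(x)=H(|x|-R_n)$, $\phi_M(t)=((t/M-1)^+)^2$ and
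\[
J(u)=I(u)-\irn H_nF(u)-\phi_M\Big(\irn F(u)\Big).
\]
Thus $J\in C^1(\H)$ and $J\le I$. Given $b\in\R$ and $0<\delta\le\delta_1/2$, consider the closed set
\[
\mathcal W=\{u\in\H: I(u)\le b+\delta,\ J(u)\ge b-\delta\}.
\]
On $\mathcal W$ we have $I-J\le\delta_1<1$, and therefore
\begin{equation}\label{eq:W}
|I(u)-b|\le\delta,\qquad\irn H_nF(u)\le\delta_1,\qquad\irn F(u)\le2M.
\end{equation}
A critical point $u\in\mathcal W$ of $(1-\alpha)I+\alpha J$ solves
\begin{equation}\label{eq:pen}
-\Delta u+Vu=g(u)+(\alpha H_n+\lambda)f(u),\qquad\alpha\in[0,1],\quad\lambda\in[0,2],
\end{equation}
with $\lambda=\alpha\phi_M'(\irn F(u))$.

\begin{lemma}\label{le:PS}
Let $n$ and $M$ be fixed. If $u_i\in\mathcal W$, $\alpha_i\in[0,1]$ and $(1-\alpha_i)I'(u_i)+\alpha_iJ'(u_i)\to0$, then $(u_i)_i$ has a convergent subsequence.
\end{lemma}

\begin{proof}
The sequence is bounded by \eqref{eq:coer} and \eqref{eq:W}. We may assume that $u_i\rightharpoonup u$, $u_i\to u$ a.e., $\alpha_i\to\alpha$ and $\alpha_i\phi_M'(\irn F(u_i))\to\lambda$. Then $u$ solves \eqref{eq:pen}.

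Suppose that $|y_i|\to\infty$ and $u_i(\cdot+y_i)\rightharpoonup v$ along a subsequence. Then $-\Delta v=g(v)+(\alpha+\lambda)f(v)$, and $\irn F(v)\le\delta_1$ by \eqref{eq:W} and Fatou's lemma. So $v=0$ by Lemma \ref{le:lim}. It follows that $\sup_y\int_{B_1(y)}|u_i-u|^2\to0$. By Lions' lemma \cite[Lemma I.1]{L}, $u_i\to u$ in $L^q(\RN)$ for $2<q<2^*$.

Since $0\le f(s)s\le\eps|s|^{2^*}+C_\eps|s|^q$, we get $f(u_i)u_i\to f(u)u$ in $L^1(\RN)$. Testing the equations for $u_i$ and $u$ with these same functions, we find that
\[
\irn|\n u_i|^2+\Big(V+\frac m2\Big)u_i^2+\irn\Big(f(u_i)u_i-g(u_i)u_i-\frac m2u_i^2\Big)
\]
converges to the same expression computed at $u$. The first integral is the square of an equivalent Hilbert norm. The second is lower semicontinuous by \eqref{eq:f} and Fatou's lemma. Hence the norms converge, and $u_i\to u$.
\end{proof}

The next two lemmas will remove the two extra terms from \eqref{eq:pen}. We set $\inf\emptyset=+\infty$.

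\begin{lemma}\label{le:bound}
Suppose that $\inf_{\mathcal S}I>-\infty$, which is the case if ({\bf V2}) holds. For every $b$ there is $C_0$, independent of $n,\alpha,\lambda$, such that $\|u\|\le C_0$ for all solutions of \eqref{eq:pen} with $I(u)\le b+1$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:pen} by $\chi(x/r)\,x\cdot\n u$, where $0\le\chi\le1$ is a cut-off function equal to $1$ near $0$. As $r\to\infty$ we obtain
\begin{multline*}
NI(u)-\|\n u\|_2^2+\frac12\irn\chi(x/r)(x\cdot\n V)u^2\\
=\irn\big(N\alpha H_n+N\lambda+\alpha\,x\cdot\n H_n\big)F(u)+o(1).
\end{multline*}
The last integral is nonnegative, so
\begin{equation}\label{eq:poho}
\|\n u\|_2^2\le NI(u)+\frac12\irn(x\cdot\n V)^+u^2.
\end{equation}
Under ({\bf V2}), the H\"older and Sobolev inequalities then give $I\ge0$ on $\mathcal S$.

By ({\bf g4}) and ({\bf V3}), dilating a suitable function we find $0\le z\in C_0^\infty(\RN)$ with $I(z)<\min\{0,\inf_{\mathcal S}I\}$. We claim that no solution $u$ of \eqref{eq:pen} satisfies $u\ge z$ in $\RN$.

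Suppose otherwise. Put $\bar g(x,s)=g(\bar s)+\bar s$, where $\bar s=\min\{s^+,u(x)\}$, and
\[
\bar I(v)=\frac12\irn|\n v|^2+(V+1)v^2-\irn\int_0^{v(x)}\bar g(x,s)\,ds\,dx.
\]
Since $|\bar g(x,s)|\le C(u+u^{2^*-1})$, the functional $\bar I$ is coercive and weakly lower semicontinuous, and it has a minimizer $v$. We have $-\Delta u+(V+1)u\ge g(u)+u$, so testing with $v^-$ and $(v-u)^+$ gives $0\le v\le u$. Thus $I'(v)=0$ and $I(v)=\bar I(v)\le\bar I(z)=I(z)$. This contradicts the choice of $z$ and proves the claim.

Fix $r$ so large that $B_r$ contains the support of $z$ and $\|(x\cdot\n V)^+\|_{L^{N/2}(B_r^c)}\le S/2$. By the claim $\inf_{B_r}u\le\max z$, so $\int_{B_r}u\le C$ by \eqref{eq:wh}. Interpolating $L^2(B_r)$ between $L^1(B_r)$ and $L^{2^*}(B_r)$, we get
\[
\frac12\irn(x\cdot\n V)^+u^2\le\frac14\|\n u\|_2^2+C\int_{B_r}u^2\le\frac12\|\n u\|_2^2+C.
\]
We conclude by \eqref{eq:poho} and \eqref{eq:coer}.
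\end{proof}

\begin{lemma}\label{le:wall}
Let $C_0>0$. For all large $n$, every solution of \eqref{eq:pen} with $\lambda=0$, $\|u\|\le C_0$ and $\irn H_nF(u)\le\delta_1$ satisfies $u\le\sigma$ in $B_{R_n}^c$. In particular $H_nf(u)=0$ and $I'(u)=0$.
\end{lemma}

\begin{proof}
Suppose that, along a subsequence, there are such solutions $u_n$, with multipliers $\alpha_n$, and points $x_n$ with $|x_n|\ge R_n$ and $u_n(x_n)>\sigma$. The estimates \eqref{eq:reg} hold uniformly in $n$.

The sequence $|x_n|-R_n$ is bounded. Otherwise a subsequence of $u_n(\cdot+x_n)$ would converge locally uniformly to a solution $v\in\H$ of $-\Delta v=g(v)+\alpha f(v)$ with $v(0)\ge\sigma$ and $\irn F(v)\le\delta_1$, against Lemma \ref{le:lim}. Hence, with $e=x_n/|x_n|$, the Harnack inequality yields
\begin{equation}\label{eq:low}
u_n\ge c\quad\hbox{in }B_1(R_ne).
\end{equation}

Let $D_n=\{u_n\ge\sigma\}$. By \eqref{eq:reg} we have $\int_{B_{1/2}(x)}u_n^2\ge c$ for $x\in D_n$, so $D_n$ is covered by a bounded number of unit balls. We can therefore choose $r_n\in[\ell_n/2,\ell_n]$ so that the boundary of $B=B_{r_n}(R_ne)$ is at distance at least $c\ell_n$ from $D_n$.

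Outside $D_n$ we have $-\Delta u_n+\frac m2u_n\le0$. If $B_s(x)$ does not meet $D_n$, comparison with a multiple of $y\mapsto\sum_i\cosh(\sqrt{m/2}\,(y_i-x_i))$ gives $u_n(x)\le C\exp(-cs)$. Together with interior gradient estimates, this shows that
\[
u_n+|\n u_n|\le C\exp(-c\ell_n)\quad\hbox{on }\partial B.
\]
Multiply \eqref{eq:pen} by $\partial_eu_n$ and integrate by parts over $B$. All the boundary terms are exponentially small, so
\[
-\frac12\int_B(\partial_eV)u_n^2+\alpha_n\int_B(\partial_eH_n)F(u_n)\le C\ell_n^{N-1}\exp(-c\ell_n).
\]
In $B$ we have $x\cdot e>0$, hence $\partial_eH_n\ge0$. By ({\bf V4})$'$ and \eqref{eq:low}, the left hand side is at least $c\exp(-\eps_n\ell_n)$. This is impossible for large $n$.
\end{proof}

We can now prove the result of this section.

\begin{proposition}\label{pr:def}
Let $\inf_{\mathcal S}I>-\infty$, $0<\delta\le\delta_1/2$ and $b>\delta$. Suppose that no $u\in\mathcal S$ satisfies $|I(u)-b|\le\delta$. Then for all large $n$ and $M$ there is a continuous map $\eta:[0,1]\times\H\to\H$ such that
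\begin{itemize}
\item[(i)] $\eta(0,u)=u$, and both $I(\eta(t,u))$ and $J(\eta(t,u))$ are nonincreasing in $t$;
\item[(ii)] $J(\eta(1,u))\le b-\delta$ whenever $I(u)\le b+\delta$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $C_0$ from Lemma \ref{le:bound}, $n$ as in Lemma \ref{le:wall}, and $M\ge\sup_{\|u\|\le C_0}\irn F(u)$. If $u\in\mathcal W$ were a critical point of $(1-\alpha)I+\alpha J$ for some $\alpha\in[0,1]$, we would have $\|u\|\le C_0$, hence $\lambda=0$, and then $I'(u)=0$. Since $|I(u)-b|\le\delta$ and $u\neq0$, this is excluded. By Lemma \ref{le:PS} there is $\eps>0$ such that, for every $u\in\mathcal W$, the segment joining $\n I(u)$ to $\n J(u)$ is at distance greater than $\eps$ from $0$.

Let $v$ be the point of least norm on this segment. Then $I'(u)v\ge\|v\|^2$ and $J'(u)v\ge\|v\|^2$. So both functionals have derivative greater than $\eps$ in the direction $v/\|v\|$, in a whole neighbourhood of $u$. Assign the zero vector to the complement of $\mathcal W$. A partition of unity gives a locally Lipschitz field $X$ on $\H$ with $\|X\|\le1$, such that $I'X\ge0$ and $J'X\ge0$ everywhere, and $J'X\ge\eps$ on $\mathcal W$.

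Let $\eta$ be the flow of $-(2\delta/\eps)X$. Then (i) holds. If (ii) failed for some $u$, its trajectory would stay in $\mathcal W$ for $t\in[0,1]$. Then $J(\eta(1,u))\le J(u)-2\delta\le b-\delta$, a contradiction.
\end{proof}

\section{The multiplicity result}\label{se:mul}

In this section we prove Theorem \ref{main} and Corollary \ref{co}. Throughout, $k=2^j$ with $j\ge1$.

Let $\mathcal M$ be the collection of all unordered families $\q=\{(x_i,\theta_i)\}_{i=1}^k$, where $\theta_i>0$ and the $x_i$ are distinct points of a common circle $\{|x'|=r,\ x''=z\}$, with arbitrary $r>0$ and $z\in\R^{N-2}$. It is a smooth manifold of dimension $2k+N-1$. We define a continuous map $\gamma:\mathcal M\to\H$ by
\[
\gamma(\q)=\max_{1\le i\le k}w_i,\qquad w_i(x)=w\Big(\frac{x-x_i}{\theta_i}\Big).
\]
Note that $I_0(w_i)=T\psi(\theta_i^{N-2})$, where
\begin{equation}\label{eq:psi}
\psi(t)=\frac t2-\frac{t^p}{2^*}=\frac tN+\frac{t(1-t^{p-1})}{2^*},\qquad t\ge0,
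\end{equation}
has its strict maximum $1/N$ at $t=1$. Fix $d\ge2$ such that $w(x/2)\le\sigma$ for $|x|\ge d/2$, and let
\[
Q_R=\big\{\q\in\mathcal M:\ |x_i-x_l|>d\ \ (i\ne l),\quad\tfrac12<\theta_i<2,\quad|x_i|<R\big\}.
\]
This set is open and has compact closure in $\mathcal M$.

\begin{lemma}\label{le:Q}
There is $\delta_2>0$, depending only on $g$, with the following property. If $0<\delta<\delta_2$ and $k\ge k_0(\delta)$, then for all $n$, $M$ and $R\ge R_n+d$,
\[
I\circ\gamma\le kb_0+\delta\ \hbox{ on }\overline{Q_R},\qquad J\circ\gamma\le kb_0-\delta\ \hbox{ on }\partial Q_R.
\]
\end{lemma}

\begin{proof}
Let $\q\in\overline{Q_R}$, let $r$ be the radius of its circle, and let $d_i$ be the distance from $x_i$ to the nearest other point. Then $kd\le\sum d_i\le2\pi r$.

At almost every $x$, the pair $(\gamma(\q),\n\gamma(\q))$ equals $(w_i,\n w_i)$ for some $i$. By the choice of $d$, all the remaining $w_l$ are at most $\sigma$ at $x$, so they satisfy $\frac12|\n w_l|^2-G(w_l)\ge\frac m4w_l^2$ there. The Harnack inequality gives $w(x)\ge c\exp(-C|x|)$. Hence on $B_1(x_i)$ at least two of the functions $w_l$ exceed $c\exp(-Cd_i)$. These balls are disjoint, so
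\[
I_0(\gamma(\q))\le T\sum_i\psi(\theta_i^{N-2})-2c_1\sum_i\exp(-c_2d_i),
\]
where $c_1,c_2>0$ depend only on $g$.

Since $|x_i|\ge r\ge k/\pi$, condition ({\bf V3})$'$ and the exponential decay of $w$ give
\[
A:=\frac12\irn V\gamma(\q)^2\le\frac12\sum_i\irn Vw_i^2\le\kappa_k\frac{k\log r}{r},
\]
where $\kappa_k\to0$ as $k\to\infty$, independently of $\q$ and $R$. If $k\log r\le4\pi c_2r$, then $A\le4\pi c_2\kappa_k$. Otherwise, by Jensen's inequality and for large $k$,
\[
c_1\sum_i\exp(-c_2d_i)\ge c_1k\exp(-2\pi c_2r/k)\ge c_1kr^{-1/2}\ge A.
\]
In both cases, for $k\ge k_0(\delta)$,
\begin{equation}\label{eq:up}
I(\gamma(\q))\le T\sum_i\psi(\theta_i^{N-2})-c_1\sum_i\exp(-c_2d_i)+\delta\le kb_0+\delta.
\end{equation}

Now let $\q\in\partial Q_R$. If some $d_i=d$ or some $\theta_i\in\{\frac12,2\}$, then \eqref{eq:up} gives $J(\gamma(\q))\le kb_0-c_3+\delta$, where $c_3>0$ depends only on $g$. Otherwise $|x_1|=R$. Then $H_n=1$ on the support of $F(w_1)$, and Lemma \ref{le:lim} gives
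\[
\irn H_nF(\gamma(\q))\ge\irn F(w_1)\ge2^{-N}\delta_1.
\]
So we can take $\delta_2=\frac12\min\{c_3,2^{-N}\delta_1\}$.
\end{proof}

We now construct a set which links with $\gamma$. Let $\Lambda=\{-1,1\}^j$, and denote by $\omega|i$ the prefix of length $i$ of a word $\omega\in\Lambda$. Every family $(Y_\omega)_{\omega\in\Lambda}$ of points of $\RN$ has a unique Haar expansion
\[
Y_\omega=h_*+\sum_{i=0}^{j-1}\omega_{i+1}h_{\omega|i}.
\]
Here $h_*$ is the mean of the family. For each of the $k-1$ words $\nu$ of length $|\nu|<j$, the vector $h_\nu$ is half the difference of the means over the words beginning with $(\nu,1)$ and with $(\nu,-1)$. We call $(Y_\omega)$ a \emph{tree configuration} if
\[
h_*=0,\qquad|h_\nu|=10^{-|\nu|-1}\quad\hbox{for all }\nu.
\]

Let $\mathcal A$ be the group of permutations of $\Lambda$ that preserve the length of the longest common prefix of any two words. Relabelling by an element of $\mathcal A$ fixes $h_*$ and permutes the $h_\nu$ of each length up to sign, so it preserves tree configurations. Conversely, if the longest common prefix of $\omega\ne\omega'$ has length $i$, then in a tree configuration
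\[
\tfrac{16}9\,10^{-i-1}\le|Y_\omega-Y_{\omega'}|\le\tfrac{20}9\,10^{-i-1}.
\]
So the points are distinct, and only elements of $\mathcal A$ can relabel a tree configuration into a tree configuration.

Tree configurations lie in $B_{1/9}$. We transport them by the cylindrical chart
\[
\Xi(Y)=\big((1+Y^2)\cos Y^1,\ (1+Y^2)\sin Y^1,\ Y^3,\dots,Y^N\big),
\]
where superscripts denote coordinates. It maps $B_{1/2}$ diffeomorphically onto an open subset of $B_2$. Let $\mathcal T$ be the compact set of families $a=(\Xi(Y_\omega))_\omega$ with $(Y_\omega)$ a tree configuration. By compactness there is $\rho=\rho(k)>0$ such that:
\begin{itemize}
\item for $a\in\mathcal T$, the balls $B_{10\rho}(a_\omega)$ are disjoint and lie in $\Xi(B_{1/2})$;
\item if $a,a'\in\mathcal T$ and a permutation $\pi$ satisfy $|a_\omega-a'_{\pi\omega}|\le2\rho$ for all $\omega$, then $\pi\in\mathcal A$.
\end{itemize}
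For points $y_\omega\in\Xi(B_{1/2})$ and numbers $t_\omega$, we set
\[
\Phi(y,t)=\Big(h_*,\ \big(|h_\nu|-10^{-|\nu|-1}\big)_\nu,\ (t_\omega-1)_\omega\Big)\in\R^{2k+N-1},
\]
where $h_*,h_\nu$ are the Haar coefficients of $(\Xi^{-1}(y_\omega))_\omega$. Relabelling by an element of $\mathcal A$ permutes the components of $\Phi$.

Given a scale $L\ge1$, associate with $u\in\H$ the measure
\[
\mu_u(E)=\frac1T\int_{LE}|\n u|^2.
\]
Let $\mathcal C$ be the set of those $u$ for which there is $a\in\mathcal T$ such that
\begin{equation}\label{eq:C}
\mu_u(B_\rho(a_\omega))\ge\frac34\ \hbox{ for all }\omega,\qquad
\mu_u\Big(\RN\setminus\bigcup_\omega B_\rho(a_\omega)\Big)\le\frac14.
\end{equation}
Define $\mathcal O\subset\mathcal C$ in the same way with strict inequalities. Then $\mathcal C$ is closed and $\mathcal O$ is open. For $u\in\mathcal C$, the function
\[
\chi_u(y)=H\big(2\mu_u(B_{3\rho}(y))-\tfrac12\big)
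\]
equals $1$ on each $B_{2\rho}(a_\omega)$ and vanishes outside $\bigcup_\omega B_{4\rho}(a_\omega)$. Let $t_\omega(u)$ and $y_\omega(u)$ be the mass and the barycentre of the restriction of $\chi_u\mu_u$ to $B_{10\rho}(a_\omega)$.

Suppose that $u'\in\mathcal C$ is equal or close to $u$, and satisfies \eqref{eq:C} with $a'$. Then $\mu_{u'}(B_\rho(a_\omega))>\frac14$, so each $B_\rho(a_\omega)$ meets a ball $B_\rho(a'_{\pi\omega})$, and $\pi\in\mathcal A$ by the choice of $\rho$. Up to this relabelling, the masses and barycentres of $u'$ can be computed on the fixed balls $B_{10\rho}(a_\omega)$. Thus $(y(u),t(u))$ is well defined modulo $\mathcal A$, and locally it has continuous labellings. It follows that
\[
\Sigma(u)=\Phi(y(u),t(u))
\]
is a continuous section of a vector bundle of rank $2k+N-1$ over $\mathcal C$, whose transition functions are locally constant permutation matrices. Its zero set
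\[
Z=\{u\in\mathcal C:\ y(u)\in\mathcal T,\ \ t_\omega(u)=1\hbox{ for all }\omega\}
\]
is closed in $\H$. In the next lemma it is essential that $\delta_3$ does not depend on $k$.

\begin{lemma}\label{le:Z}
There is $\delta_3>0$, depending only on $g$, with the following property. If $0<\delta<\delta_3$ and $L\ge L_0(k,\delta)$, then every $u\in Z$ with $I(u)\le kb_0+\delta$ satisfies
\[
u\in\mathcal O\qquad\hbox{and}\qquad I(u)-\int_{B_{2L}^c}F(u)>kb_0-\delta.
\]
\end{lemma}

\begin{proof}
Let $a$ be as in \eqref{eq:C}. We have $k\le\mu_u(\RN)\le k+\frac14$. By \eqref{eq:coer}, $\|u\|\le C_k$, where $C_k$ denotes constants independent of $L$ and $u$.

Divide $\RN$ into a grid of cubes $K$ of diameter $\rho/2$. Let $E$ be the set of points within distance $1$ of the faces of the cubes $LK$. Averaging over translations, we can place the grid so that
\[
\int_E|\n u|^2+u^2+|u|^{2^*}\le C_k/L.
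\]
Put $u_K(x)=u(x)\min\{1,\operatorname{dist}(x,(LK)^c)\}$. Then
\[
\Big|\irn G(u)-\sum_K\irn G(u_K)\Big|+\sum_K\Big|\|\n u_K\|_2^2-T\mu_u(K)\Big|\le C_k/L.
\]
Applying \eqref{eq:sharp} to each $u_K$ and using $V\ge0$, we obtain
\begin{equation}\label{eq:cubes}
I(u)\ge T\sum_K\psi(\mu_u(K))-C_k/L.
\end{equation}

The cubes meeting $B_\rho(a_\omega)$ lie in $B_{2\rho}(a_\omega)$, so their total mass is at most $t_\omega(u)=1$. Let $K_\omega$ be the heaviest of them. Each of the others has mass at most $\frac12$, and a cube meeting none of the balls has mass at most $\frac14$. Let $\tau=\mu_u(\RN\setminus\bigcup_\omega K_\omega)$. From \eqref{eq:psi} and \eqref{eq:cubes},
\[
I(u)\ge kb_0+c_4\tau-C_k/L,\qquad c_4=\frac{T(1-2^{1-p})}{2^*}>0.
\]
For large $L$ it follows that $I(u)>kb_0-\delta/2$ and $\tau\le2\delta/c_4$.

The Sobolev inequality holds on the exterior of a ball with a constant independent of the radius, as one sees by extending functions by inversion. Since $K_\omega\subset B_2$, we get $\int_{B_{2L}^c}F(u)\le C\tau^p$, with $C$ depending only on $g$. As $p>1$, we can choose $\delta_3$ so that $\delta<\delta_3$ forces $C\tau^p\le\delta/2$ and $\tau<1/16$. This proves the inequality in the statement.

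Finally, the restriction of $\chi_u\mu_u$ to $B_{4\rho}(a_\omega)$ is a probability measure which gives mass at least $1-\tau$ to $K_\omega$. Hence $|x-y_\omega(u)|\le\rho/2+8\rho\tau<\rho$ for all $x\in K_\omega$. So $y(u)\in\mathcal T$ satisfies \eqref{eq:C} with strict inequalities, and $u\in\mathcal O$.
\end{proof}

\begin{lemma}\label{le:deg}
If $L\ge L_1(k)$ and $R\ge2L$, there is a closed coordinate ball $D\subset Q_R$ such that $\gamma(D)\subset\mathcal O$, every $\q\in Q_R$ with $\gamma(\q)\in Z$ lies in the interior of $D$, and $\Sigma\circ\gamma$ has degree $\pm1$ on $D$.
\end{lemma}

\begin{proof}
We use the variables $\xi_i=x_i/L$, and first consider the model equation $\Phi(\xi,\theta^{N-2})=0$. The points $\Xi(Y_\omega)$ lie on a common circle $\{|x'|=r,\ x''=z\}$ exactly when all the $h_\nu$ are parallel to $e_1=(1,0,\dots,0)$. For a tree configuration this means $h_\nu=\pm10^{-|\nu|-1}e_1$, and all choices of signs give the same set of points. So the model equation has exactly one unordered solution $\q_*$ in $\mathcal M$, namely
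\[
\xi^*_\omega=\Xi\Big(\sum_{i=1}^j\omega_i10^{-i}e_1\Big),\qquad\theta_\omega=1.
\]
Near $\q_*$, the quantities $h_*$, $h_\nu\cdot e_1=|h_\nu|$ and $\theta_\omega^{N-2}$ are coordinates on $\mathcal M$, and in them the model map is a translation. Let $D$ be a closed ball about $\q_*$ in these coordinates, independent of $L$, on which $|\xi_\omega-\xi^*_\omega|<\rho/2$ and $|\theta_\omega^{N-2}-1|<1/8$.

Let $L\to\infty$. The following limits are uniform in $R$ and $\q\in Q_R$. Since $|\n\gamma(\q)|^2\le\sum|\n w_i|^2$, the mass of $\mu_{\gamma(\q)}$ outside the balls $B_{1/\sqrt L}(\xi_i)$ tends to $0$. If the $\xi_i$ are at mutual distance at least $\rho$, then $\gamma(\q)=w_i$ on arbitrarily large balls about $x_i$, so the mass of $B_{1/\sqrt L}(\xi_i)$ is $\theta_i^{N-2}+o(1)$. In particular $D\subset Q_R$ and $\gamma(D)\subset\mathcal O$ for large $L$.

If $\gamma(\q)$ satisfies \eqref{eq:C}, each of the $k$ balls $B_{3\rho/2}(a_\omega)$ must contain one of the $k$ points $\xi_i$, hence exactly one. Labelling the points accordingly, we get
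\[
y_\omega(\gamma(\q))=\xi_\omega+o(1),\qquad t_\omega(\gamma(\q))=\theta_\omega^{N-2}+o(1).
\]
Thus any limit of zeros of $\Sigma\circ\gamma$ solves the model equation, and by compactness all the zeros lie in the interior of $D$ for large $L$. Moreover $\Sigma\circ\gamma$ converges to the model map uniformly on $D$, which gives the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\inf_{\mathcal S}I=-\infty$, there are solutions with $I(u_j)\to-\infty$, and ({\bf V2}) fails by Lemma \ref{le:bound}. So assume $\inf_{\mathcal S}I>-\infty$. Fix $0<\delta<\min\{\delta_1/2,\delta_2,\delta_3,b_0\}$ and $k=2^j\ge k_0(\delta)$. Since $\delta$ is arbitrarily small, it is enough to find $u\in\mathcal S$ with $|I(u)-kb_0|\le\delta$.

Suppose that there is none. First fix $L$ as in Lemmas \ref{le:Z} and \ref{le:deg}. Then take $n$, $M$ and $\eta$ from Proposition \ref{pr:def} with $b=kb_0$, requiring also that $R_n\ge2L$ and $M\ge\sup_Z\irn F(u)$. This supremum is finite because $\|\n u\|_2$ is bounded on $Z$. Finally put $R=R_n+d$. By Lemma \ref{le:Z},
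\begin{equation}\label{eq:link}
u\in Z,\quad I(u)\le kb_0+\delta\qquad\Longrightarrow\qquad u\in\mathcal O,\quad J(u)>kb_0-\delta.
\end{equation}

Define $\Gamma(t,\q)=\eta(t,\gamma(\q))$ on $[0,1]\times\overline{Q_R}$. By Lemma \ref{le:Q} and Proposition \ref{pr:def}, we have $I\circ\Gamma\le kb_0+\delta$ everywhere, and $J\circ\Gamma\le kb_0-\delta$ if $t=1$ or $\q\in\partial Q_R$. By \eqref{eq:link}, the compact set $\Gamma^{-1}(Z)$ is therefore contained in
\[
\mathcal U=\{(t,\q)\in[0,1)\times Q_R:\ \Gamma(t,\q)\in\mathcal O\}.
\]
This is a manifold of dimension $2k+N$ whose boundary is its part in $\{t=0\}$. On it, $\Sigma\circ\Gamma$ is a continuous section, with compact zero set, of a vector bundle of rank $2k+N-1$. The bundle is smooth, since its transition functions are locally constant.

Take a compact neighbourhood $\mathcal K$ of $\Gamma^{-1}(Z)\cup(\{0\}\times D)$ in $\mathcal U$. Approximate $\Sigma\circ\Gamma$ uniformly on $\mathcal K$ by a smooth section which is transversal to the zero section, both on $\mathcal U$ and on its boundary. If the approximation is close enough, the new section does not vanish on the frontier of $\mathcal K$ in $\mathcal U$. Its zeros in $\mathcal K$ then form a compact one-dimensional manifold, whose boundary consists of those zeros with $t=0$. By Lemma \ref{le:deg}, these all lie in $\{0\}\times D$ and their number is odd. But a compact one-dimensional manifold has an even number of boundary points. This contradiction completes the proof.
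\end{proof}

\begin{proof}[Proof of Corollary \ref{co}]
In both cases $x\cdot\n V\le0$ for large $|x|$, so ({\bf V2})$'$ holds.

(a) Integration along rays gives $V=O(|x|^{-\beta})$, and hence ({\bf V3})$'$. For unit vectors $e$ we have $\partial_eU(e)=-\beta U(e)<0$. By compactness there is $\kappa\in(0,\frac12)$ such that $\partial_eU\le-2\kappa$ in $B_\kappa(e)$ for all of them. By homogeneity, $\partial_eV\le-\kappa n^{-\beta-1}$ in $B_{\kappa n}(ne)$ for large $n$. So ({\bf V4})$'$ holds with $R_n=n$ and $\ell_n=\kappa n$.

(b) Put $\Delta(R)=V_0(R-\frac12)-V_0(R+\frac12)$. If $\Delta(R)\le\exp(-\eta R)$ for some $\eta>0$ and all large integers $R$, then by summation $V_0$ would decay exponentially. Hence there are $R_n\to\infty$ with $\Delta(R_n)\ge\exp(-o(R_n))$. Take $\ell_n=R_n/2$. In $B_{\ell_n}(R_ne)$ we have $x\cdot e\ge|x|/3$, so $\partial_eV\le V_0'(|x|)/3\le0$ there. Integrating in polar coordinates gives $\int_{B_1(R_ne)}\partial_eV\le-c\Delta(R_n)$, and ({\bf V4})$'$ follows.
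\end{proof}

\end{document}
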